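# Optimal-Time Algorithms for Self-Intersecting Polygons and Geometric Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of finding all $k$ crossings of a polygonal chain with $n$ edges, together with the trapezoidal decomposition of its arrangement. After showing that a simple polygon can be triangulated in linear time, Chazelle [DCG 1991] asked whether this problem can be solved in $O(n+k)$ time. The best expected bounds known to us are $O(n\log^* n+k)$, by Clarkson, Cole, and Tarjan [IJCGA 1992], and $O(n+k\log^{(c)}n)$ for any constant $c$, by Eppstein, Goodrich, and Strash [SICOMP 2010]. Neither is linear when $k=\Theta(n)$.

We give a Las Vegas algorithm with expected running time $O(n+k)$ for all $k$. More generally, for a geometric graph with $h$ connected components, we compute (i) its trapezoidal decomposition, (ii) its crossings, sorted along every edge, and (iii) a triangulation of its arrangement, in $O(n+k+h\log h)$ expected time. All three terms are necessary for (i). The case $k=0$ gives a short new proof that a simple polygon can be triangulated in expected linear time.

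Our main tool is the cutting-division, which Chang and Zheng used to distribute an embedded planar graph among parallel machines. We use a hierarchy of cutting-divisions as a cache for point location.

## 1 Introduction

A *geometric graph* is a graph whose vertices are points in the plane and whose edges are line segments, which may cross. Polygons, road networks, and superimposed maps are examples. Many algorithms for such an input begin by finding the crossings and cutting the faces of the arrangement into trapezoids. The result is called the *vertical*, or *trapezoidal*, *decomposition*.

For $n$ unrelated segments with $k$ crossings, this takes $\Theta(n\log n+k)$ time [CE92, CS89, Mul90]. The term $n\log n$ comes from sorting, and it need not apply when the segments are known to be connected. In particular, Chazelle [Cha91] decomposed a simple polygon in $O(n)$ time. He asked whether a polygonal chain that crosses itself can also be handled in time linear in the size of the output.

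Two randomized algorithms come close. Clarkson, Cole, and Tarjan [CCT92] achieve $O(n\log^* n+k)$ expected time, which is optimal when $k=\Omega(n\log^* n)$. Eppstein, Goodrich, and Strash [EGS10] achieve $O(n+k\log^{(c)}n)$ for every constant $c$, where $\log^{(c)}$ is the $c$-fold iterated logarithm. This is optimal when $k=O(n/\log^{(c)}n)$. The range between the two includes the natural case of a constant number of crossings per edge. To the best of our knowledge, the question has remained open there:

> *Can the vertical decomposition of a polygonal chain with $n$ edges and $k$ crossings be computed in $O(n+k)$ time, whatever the value of $k$?*

We show that it can, by a randomized algorithm that always returns the correct output.

The idea we build on comes from the massively parallel algorithms of Chang and Zheng [CZ23]. They decompose the plane using a random sample of the edges, and then group the cells into regions using planar separators. They call the result a *cutting-division*. It is computed from the sample alone, yet few edges of the whole graph meet the boundaries of its regions. For them, this means that little information passes between subproblems. For us, it means that a walk along the input rarely changes region, so we can skip a long stretch of the walk and guess in which region it ends.

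### 1.1 Our contributions

Throughout, $n$ is the number of edges, $k$ is the number of crossings, and $h$ is the number of connected components of the abstract graph. The input is in general position, and it lists the edges at each vertex in angular order. The second assumption costs nothing for polygonal chains or other graphs of bounded degree.

| Input | Time | Type | Source |
|---|---|---|---|
| Arbitrary segments | $O(n\log n+k)$ | deterministic | [CE92] |
| Simple polygon | $O(n)$ | deterministic | [Cha91] |
| Simple polygon | $O(n)$ | randomized | [AGR01] |
| $h$ chains, $k\le n^{1-\varepsilon}$ | $O(n+h\log h)$ | deterministic | [Cha26] |
| $h$ chains | $O(n\log^* n+k+h\log n)$ | randomized | [CCT92] |
| Connected geometric graph | $O(n+k\log^{(c)}n)$ | randomized | [EGS10] |
| Geometric graph | $O(n+k+h\log h)$ | randomized | Theorem 1.1 |

*Table 1: Algorithms for the vertical decomposition. Randomized bounds hold in expectation.*

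**Theorem 1.1 (Vertical decomposition).** *The vertical decomposition of a geometric graph with $n$ edges, $k$ crossings, and $h$ connected components can be computed by a Las Vegas algorithm in $O(n+k+h\log h)$ expected time.*

The algorithm does not need to know $k$. Taking $h=1$ answers Chazelle's question for randomized algorithms. We do not obtain a deterministic algorithm.

**Corollary 1.2 (Self-intersections).** *The $k$ crossings of a polygonal chain with $n$ edges, or of any connected geometric graph with $n$ edges, can be found and sorted along every edge in $O(n+k)$ expected time.*

**Triangulations and overlays.** Two further consequences follow by standard reductions.

**Corollary 1.3 (Triangulation).** *The arrangement of a geometric graph can be triangulated, inside a bounding box, in $O(n+k+h\log h)$ expected time.*

**Corollary 1.4 (Map overlay).** *The overlay of $h$ connected plane straight-line graphs, with $n$ edges and $k$ crossings in total, can be computed in $O(n+k+h\log h)$ expected time.*

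**Optimality.** The decomposition has size $\Omega(n+k)$. For $h$ segments with disjoint $x$-ranges, it reveals their left-to-right order. Hence a Las Vegas algorithm that inspects coordinates through tests with a bounded number of outcomes needs $\Omega(\log h!)$ expected time. The same argument, applied to a star, shows why the angular orders must be given.

### 1.2 Technical overview

**Technical barriers.** The $O(n\log^* n)$-type algorithms [CTV89, Sei91, CCT92] decompose larger and larger random samples of the edges. The expensive part is locating the new edges in the current decomposition. Tracing the whole chain through the decomposition locates all of them, but each trace costs $\Omega(n)$, and $\log^* n$ traces are needed.

The linear-time algorithms for simple polygons [Cha91, AGR01] avoid this cost by treating long subchains as single objects. They rely on the promise that one subchain never crosses another. Without the promise, two subchains that run side by side may cross anywhere, and checking this at every stage brings the linear cost back.

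**Overview of the algorithm.** We neither trace the whole chain nor preprocess its subchains. Let $T_j$ be the vertical decomposition of a sample of density $2^{-j}$. Using planar separators, we group its trapezoids into regions of at most $2^{j/2}$ trapezoids. Searching for a point in one given region takes $O(j)$ time. In expectation, only $O((n+k)/2^{j/8})$ input edges touch the separator.

To build $T_i$ from $T_{i+1}$, we locate the new edges in their order along the chain. At every level $j>i$ we remember the region used most recently. For each new edge we search the remembered region of level $i+1$, then that of level $i+2$, and so on, until a search succeeds. We then descend to level $i+1$ and update the remembered regions on the way.

A search at level $j$ can fail only if the chain has touched the separator of $T_j$ since the previous search at that level. Level $j$ is used in $j$ phases, and each failure there costs about $j$ steps. The total cost of failures is therefore

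$$O\Big(\sum_{j\ge1} j^2\,\frac{n+k}{2^{j/8}}\Big)=O(n+k).$$

Every location is verified by a direct geometric test. Connectivity is used only to bound the running time, which is why crossings cause no difficulty.

### 1.3 Additional related work

Separators of sampled subdivisions predate [CZ23]. They appear in [EGS10] and in the work of Holm and Tětek [HT23], and like the latter we separate the dual graph. Planar separators also play a role in the triangulation algorithms of [Cha91, Goo95, AGR01].

Nested random samples with point location by descent are standard [Mul94], and their analysis is due to Clarkson and Shor [CS89]. Devillers [Dev92] applied the $\log^* n$ tracing technique to several other problems. Climbing a hierarchy from the previous answer and then descending is the idea behind finger search in skip lists [Pug90]. What we add is the use of cutting-divisions to show that such a search rarely climbs far, and the resulting removal of all traces of the whole input.

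For two simply connected subdivisions, the overlay bound $O(n+k)$ is due to Finke and Hinrichs [FH95].

### 1.4 Roadmap

Section 2 fixes notation and states the known results we use. Section 3 constructs the hierarchy of cutting-divisions. Section 4 shows how to pass from one level to the next once the new edges have been located. Section 5 gives the location procedure and proves the main results. Section 6 lists open questions.

## 2 Preliminaries

**Geometric graphs.** We work in the real RAM with random bits. The input $G$ is a simple graph without isolated vertices, with edge set $E$ and $n=|E|\ge2$. A *crossing* is a point in the relative interior of two edges. A *node* is a vertex or a crossing. *General position* means that:

- distinct nodes have distinct $x$-coordinates, so no edge is vertical;
- no vertex lies in the relative interior of an edge;
- no point lies in the relative interior of three edges.

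Any number of edges may share a vertex. For $R\subseteq E$, let $k(R)$ be the number of crossings between edges of $R$. Fix an axis-parallel box $B$ with $G$ in its interior. The two horizontal sides of $B$ act as extra edges in every decomposition.

**Vertical decompositions.** Let $R\subseteq E$. From every endpoint of an edge of $R$, and from every crossing of two such edges, draw vertical *walls* up and down to the next edge of $R$ or side of $B$. This partitions $B$ into a set $\mathrm{VD}(R)$ of closed trapezoids, some of which may be triangles. Each trapezoid is bounded below by one edge, its *floor*, and above by another, its *ceiling*.

Two trapezoids are *adjacent* if they share a boundary segment of positive length. This defines the *dual graph*, which is planar. We use the following standard facts.

- **(V1)** $|\mathrm{VD}(R)|=O(1+|R|+k(R))$.
- **(V2)** The trapezoids with floor $s$ correspond to the maximal $x$-intervals over which the edge directly above $s$ does not change. The symmetric statement holds for ceilings.
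- **(V3)** A trapezoid has at most four neighbors across walls, and each of them shares its floor or its ceiling.
- **(V4)** For each $\Delta\in\mathrm{VD}(R)$ there is a set $D\subseteq R$ of at most four edges such that $\Delta\in\mathrm{VD}(R')$ whenever $D\subseteq R'\subseteq R$. It consists of the floor, the ceiling, and at most one more edge for each vertical side.

We represent $\mathrm{VD}(R)$ by two left-to-right lists for every edge $s$: the trapezoids with floor $s$, and those with ceiling $s$. The dual graph can be built from these lists in linear time. Merging the two lists of $s$ gives the adjacencies across $s$, and neighbors across a wall are consecutive in some list. Each trapezoid stores its neighbors across its floor, and those across its ceiling, in sorted arrays.

**Random sampling.** A *$p$-sample* of a set contains each element independently with probability $p$. For $S\subseteq E$, let $w_S(\Delta)$ be the number of edges of $S$ that meet the interior of $\Delta$. Call a point *generic* if it is inside $B$, lies on no edge, and shares its $x$-coordinate with no node.

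The next lemma is the moment bound of Clarkson and Shor. Since our edges share endpoints, we include a proof in Appendix A.

**Lemma 2.1 (Clarkson–Shor [CS89]).** *Let $R$ be a $p$-sample of $S\subseteq E$. Then*

$$\mathbb E\sum_{\Delta\in \mathrm{VD}(R)}\big(1+p\,w_S(\Delta)\big)^4=O\big(1+p|S|+p^2k(S)\big).$$

*Moreover, for a fixed generic point $q$, the trapezoid $\Delta\in\mathrm{VD}(R)$ containing $q$ satisfies $\mathbb E[p\,w_S(\Delta)]=O(1)$.*

**Planar separators.** We need only the following consequence of the linear-time algorithms for $r$-divisions.

**Theorem 2.2 (Goodrich [Goo95]; Klein–Mozes–Sommer [KMS13]).** *Given a planar graph $H$ with $N$ vertices and a number $r\ge1$, one can find in $O(N)$ time a set $Z$ of $O(N/\sqrt r)$ vertices such that every component of $H-Z$ has at most $r$ vertices. The constants do not depend on $r$.*

To obtain this form, embed and triangulate $H$, and let $Z$ be the set of boundary vertices of an $r$-division. If $N\le r$, take $Z=\varnothing$. If $r$ is below a fixed constant, take all vertices.

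**Point location.** The elementary slab method is fast enough for our purposes.

**Lemma 2.3 (Slab method, Dobkin–Lipton [DL76]).** *A set of $\rho$ trapezoids with disjoint interiors can be preprocessed in $O(\rho^2\log(2\rho))$ time, so that in $O(\log(2\rho))$ time one can find the trapezoid containing a generic point or report that there is none.*

*Proof.* Cut the plane by vertical lines through all corners, and sort the trapezoids spanning each slab from bottom to top. A query consists of two binary searches. ∎

**Query points.** For an edge $e$ with left endpoint $(x,y)$ and slope $a$, define

$$q(e)=(x+\varepsilon,\;y+a\varepsilon+\varepsilon^2),$$

where $\varepsilon>0$ is sufficiently small as a function of $G$. This generic point lies just above the beginning of $e$.

The value of $\varepsilon$ is never computed. In an $x$-comparison, a tie is broken to the right. In a comparison against an edge $s$ through $(x,y)$, we compare slopes, and we answer "above" if $s=e$. If $e\notin R$, the trapezoid of $\mathrm{VD}(R)$ containing $q(e)$ is the first one whose interior $e$ meets.

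## 3 Cutting-divisions for geometric graphs

We first define the samples, and then group the trapezoids of each sample into regions. Finally, we order the edges so that the region changes rarely.

### 3.1 A hierarchy of samples

Let $t=\lceil\log_2 n\rceil$ and $R_0=E$. For $1\le j\le t$, let $R_j$ be a $\tfrac12$-sample of $R_{j-1}$. Thus $R_j$ is a $2^{-j}$-sample of $E$. Put

$$T_j=\mathrm{VD}(R_j),\qquad m_j=\frac n{2^j}+\frac k{4^j}.$$

Note that $m_j\ge\frac12$. Let $\Delta_j(e)$ be the trapezoid of $T_j$ containing $q(e)$. For $\Delta\in T_j$ with $j\ge1$, write

$$w(\Delta)=w_E(\Delta),\qquad c(\Delta)=w_{R_{j-1}}(\Delta)\le w(\Delta).$$

The numbers $w(\Delta)$ appear only in the analysis.

Applying Lemma 2.1 with $S=E$ and $p=2^{-j}$ gives

$$\mathbb E\sum_{\Delta\in T_j}\big(1+w(\Delta)/2^j\big)^4=O(m_j).\tag{1}$$

In particular, $\mathbb E|T_j|=O(m_j)$. Next, condition on $R_{j-1}$, apply the lemma with $S=R_{j-1}$ and $p=\frac12$, and take expectations. Since $\mathbb E[|R_{j-1}|+k(R_{j-1})]=m_{j-1}\le 4m_j$, we get

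$$\mathbb E\sum_{\Delta\in T_j}\big(1+c(\Delta)\big)^4=O(m_j),\tag{2}$$

$$\mathbb E\,c(\Delta_j(e))=O(1)\quad\text{for every fixed edge }e.\tag{3}$$

### 3.2 Cutting-divisions

**Definition 3.1 (Cutting-division of level $j$).** For $1\le j<t$, let $Z_j\subseteq T_j$ be obtained by applying Theorem 2.2 to the dual graph of $T_j$ with $r=2^{j/2}$. The *regions* of level $j$ are:

- the components of the dual graph after $Z_j$ is removed;
- the singletons $\{\Delta\}$ for $\Delta\in Z_j$.

At level $t$, we set $Z_t=\varnothing$ and let all of $T_t$ be one region.

The regions of level $j$ partition $T_j$. Every trapezoid stores a pointer to its region. To *probe* a region with a point means to find the trapezoid of the region that contains the point, or to learn that there is none. In the second case the probe is a *miss*.

**Lemma 3.2 (Cutting-division construction).** *Given $T_j$, the regions of level $j$ can be computed and preprocessed in $O(j\,2^{j/2}m_j)$ expected time, so that every probe takes $O(j)$ time in the worst case.*

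*Proof.* For $j<t$, apply Theorem 2.2, and then apply Lemma 2.3 to each region. Regions have at most $2^{j/2}$ trapezoids, so this takes $O(j\,2^{j/2}|T_j|)$ time, and a probe takes $O(j)$ time.

For $j=t$, the preprocessing time is polynomial in $1+|R_t|$. Its expectation is $O(1)$, because $|R_t|$ is binomial with mean at most $1$. A probe takes $O(\log n)=O(t)$ time, since $|T_t|=O(n^2)$. ∎

We say that an edge *touches* a trapezoid if the relative interior of the edge meets the closed trapezoid. An edge of $E$ is *$j$-exposed* if it touches a trapezoid of $Z_j$. Let $X_j$ be the number of $j$-exposed edges. The algorithm never determines which edges these are.

**Lemma 3.3 (Few edges are exposed).** $\mathbb E X_j=O\big((n+k)/2^{j/8}\big)$.

*Proof.* Suppose $e$ touches $\Delta$ and is neither its floor nor its ceiling. If $e$ passes through a boundary point of $\Delta$ other than a corner, it crosses the boundary there, and so it meets the interior. Each corner lies on the floor or the ceiling, so by general position at most one further edge passes through it. Hence at most $w(\Delta)+6$ edges touch $\Delta$.

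Put $y(\Delta)=1+w(\Delta)/2^j$, so that $w(\Delta)+6\le6\cdot2^j\,y(\Delta)$. For every $\theta>0$ we have $y\le\theta+y^2/\theta$. Therefore

$$X_j\le 6\cdot 2^j\sum_{\Delta\in Z_j}y(\Delta)\le 6\cdot 2^j\Big(\theta\,|Z_j|+\frac1\theta\sum_{\Delta\in T_j}y(\Delta)^2\Big).$$

This holds for every outcome of the sampling, so the dependence of $Z_j$ on the sample does not matter. Theorem 2.2 gives $|Z_j|=O(|T_j|/2^{j/4})$. Choosing $\theta=2^{j/8}$ and using (1), we obtain $\mathbb EX_j=O(2^jm_j/2^{j/8})$. Finally, $2^jm_j\le n+k$. ∎

### 3.3 Tours

For a polygonal chain, we could simply take the edges in their order along the chain. The following construction does the same job for any geometric graph.

Two edges are *linked* if they are consecutive in the angular order at a common vertex and bound an empty angle of at most $\pi$ there. Each edge is linked to at most four others. At most one of the angles at a vertex exceeds $\pi$, so the edges at a vertex are connected through links. Hence the edges of each component $C$ of $G$ form a connected graph under links.

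Run a depth-first search on this graph, and write down the current edge whenever the search enters it or returns to it. We call the resulting sequence the *tour* of $C$. Consecutive entries are linked, and every edge of $C$ appears at least once and at most five times. The first entry is the *anchor* $a_C$. *Tour order* is the order of first appearance. All tours can be computed in $O(n)$ time, and they do not depend on the samples.

**Lemma 3.4 (Locality lemma).** *If a contiguous part of a tour begins with $e$, ends with $f$, and contains no $j$-exposed edge, then $\Delta_j(e)$ and $\Delta_j(f)$ belong to the same region.*

*Proof.* For an edge $g$, let $A(g)$ be the set of trapezoids of $T_j$ that $g$ touches. The point of $g$ directly below $q(g)$ lies in $\Delta_j(g)$, so $\Delta_j(g)\in A(g)$.

We first show that $A(g)$ is connected in the dual graph. The trapezoids containing a point $z$ inside $B$ fill a small disk around $z$ in consecutive sectors, so they form a connected set. Suppose that $A(g)$ splits into two nonempty parts with no adjacency between them. Then no point of the relative interior of $g$ lies in trapezoids of both parts. So the relative interior of $g$ is the disjoint union of two nonempty relatively closed sets, which is impossible.

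Now let $g$ and $g'$ be linked at a vertex $v$. Consider the empty angle between them, inside a small disk around $v$. No edge enters this sector, and the only walls that can enter it start at $v$. The sector has angle at most $\pi$ and its sides are not vertical, so at most one wall enters it. It is therefore covered by one trapezoid or by two adjacent ones. The trapezoid along $g$ is in $A(g)$, and the one along $g'$ is in $A(g')$. Hence $A(g)\cup A(g')$ is connected.

It follows that the union of the sets $A(g)$ over the given part of the tour is connected. This union avoids $Z_j$, so it lies in one region. ∎

## 4 Refining a decomposition

In this section we compute $T_{j-1}$ from $T_j$, assuming that the new edges have been located. The method is standard. We solve a small problem in each trapezoid and glue the solutions together.

**Lemma 4.1 (Refinement lemma).** *Let $1\le j\le t$. Given $T_j$, and given $\Delta_j(e)$ for every $e\in R_{j-1}\setminus R_j$, we can compute $T_{j-1}$ in time*

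$$O\Big(\sum_{\Delta\in T_j}(1+c(\Delta))^4\Big).$$

*Afterward, given a generic point and the trapezoid $\Delta\in T_j$ containing it, we can find the trapezoid of $T_{j-1}$ containing it in $O(\log(2+c(\Delta)))$ time.*

We call the last operation a *descent through $\Delta$*.

*Proof.* There are three steps.

**Tracing the new edges.** Follow each $e\in R_{j-1}\setminus R_j$ from left to right, starting in $\Delta_j(e)$. By general position, $e$ leaves a trapezoid $\Delta$ through the relative interior of the boundary segment that $\Delta$ shares with a neighbor. If it leaves through a wall, we find that neighbor in constant time by (V3). If it leaves through the floor or the ceiling, we use binary search in the corresponding array.

Trapezoids are convex, so $e$ visits each one at most once. Writing $\deg\Delta$ for the degree in the dual graph, the total time is of order

$$\sum_{\Delta}c(\Delta)\log(2+\deg\Delta)\le\sum_\Delta c(\Delta)^2+\sum_\Delta\log^2(2+\deg\Delta).$$

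The last sum is $O(\sum_\Delta(1+\deg\Delta))$, which is $O(|T_j|)$ by planarity. We now know the $c(\Delta)$ new edges that meet each $\Delta$, and the order of the trapezoids along each new edge.

**Solving each trapezoid.** Clip these edges to $\Delta$. Cut $\Delta$ into $O((1+c(\Delta))^2)$ slabs by vertical lines through the endpoints and crossings of the clipped edges. Sort the edges within each slab. They cut it into at most $1+c(\Delta)$ *cells*. For every clipped edge, and for the floor and ceiling of $\Delta$, record the left-to-right lists of cells directly above and below it.

This takes $O((1+c(\Delta))^4)$ time. Two binary searches then locate a point of $\Delta$ among the cells in $O(\log(2+c(\Delta)))$ time.

**Gluing.** Each cell lies between two edges of $R_{j-1}$ or sides of $B$, with no edge of $R_{j-1}$ in between. By (V2), it lies in a single trapezoid of $T_{j-1}$.

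Let $s$ be an edge of $R_{j-1}$ or the bottom side of $B$. Concatenate the lists of cells directly above $s$. If $s$ is new, the order of concatenation comes from its trace. Otherwise it comes from the list of $s$ in $T_j$. By (V2), the trapezoids of $T_{j-1}$ with floor $s$ are exactly the maximal runs of consecutive cells with the same ceiling.

One scan creates these trapezoids and gives every cell a pointer to its trapezoid. A scan of the cells below each edge then produces the remaining lists. The time is linear in the number of cells. A descent locates the cell containing the point and follows its pointer. ∎

## 5 Algorithms for geometric graphs

The algorithm runs in phases $i=t-1,t-2,\dots,0$. Phase $i$ locates the edges of

$$D_i=R_i\setminus R_{i+1}$$

in $T_{i+1}$, and then builds $T_i$. At the start of phase $i$, the following are available:

1. $T_j$ and its preprocessed regions, for $i<j\le t$;
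2. descents from $T_j$ to $T_{j-1}$, for $i+1<j\le t$;
3. an *anchor table*, which stores $\Delta_j(a_C)$ for every component $C$ and all $i<j\le t$.

### 5.1 Locating the new edges

Phase $i$ handles the components that have an edge in $D_i$ one at a time. While handling $C$, it keeps one *cached region* $K_j$ for each level $j>i$. Initially, $K_j$ is the region of $\Delta_j(a_C)$.

This initialization is done lazily. Each $K_j$ carries a stamp $(i,C)$. When we read an entry whose stamp is out of date, we first reload it from the anchor table. Thus levels that are not probed cost nothing.

For each edge $e\in D_i$ of $C$, in tour order, we run the following procedure.

> **Locate$(e)$**
>
> 1. *Climb.* For $j=i+1,i+2,\dots$, probe $K_j$ with $q(e)$. Stop at the first level $j$ where the probe is not a miss. This probe returns $\Delta_j(e)$.
> 2. *Descend.* While $j>i+1$, descend through $\Delta_j(e)$ to find $\Delta_{j-1}(e)$, set $K_{j-1}$ to the region of $\Delta_{j-1}(e)$, and decrease $j$ by one.
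> 3. Return $\Delta_{i+1}(e)$.

The climb stops at level $t$ at the latest, since that level has a single region. The answer is correct whatever the cache contains. Over the whole algorithm, Locate is called at most once for each edge.

Let $M_j$ be the total number of misses at level $j$ over all phases, and let $M_0=0$.

**Lemma 5.1 (Few misses).** *For every outcome of the sampling and every $1\le j\le t$, we have $M_j\le10\,j\,X_j$.*

*Proof.* Fix a phase $i<j$ and a component $C$. Let $e_1,e_2,\dots$ be the edges of $C$ whose calls probe level $j$ in this phase, in tour order. Put $e_0=a_C$.

We claim that just before the call for $e_b$, the cached region $K_j$ is the region of $\Delta_j(e_{b-1})$. For $b=1$ this is the initialization. If the probe for $e_b$ succeeds, then $K_j$ is already the region of $\Delta_j(e_b)$. If it misses, then Step 2 sets $K_j$ to that region. Calls that do not probe level $j$ leave $K_j$ unchanged. This proves the claim.

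So if $e_b$ misses, then $\Delta_j(e_{b-1})$ and $\Delta_j(e_b)$ lie in different regions, and in particular $e_{b-1}\ne e_b$. Consider the part of the tour from the first appearance of $e_{b-1}$ to the first appearance of $e_b$, including both ends. By Lemma 3.4, it contains a $j$-exposed edge. Charge the miss to a position in this part that holds such an edge.

These parts overlap only at their ends, so each position is charged at most twice. Each edge occupies at most five positions. Summing over components, the phase has at most $10X_j$ misses at level $j$. Only the $j$ phases $i=0,\dots,j-1$ probe this level. ∎

**Lemma 5.2 (Location lemma).** *All calls to Locate together take $O(n+k)$ expected time.*

*Proof.* A call probes level $j$ either because it starts there or because it missed at level $j-1$. The number of probes at level $j$ is therefore

$$P_j=|D_{j-1}|+M_{j-1}.$$

We have $\mathbb E|D_{j-1}|=n/2^j$. Lemmas 5.1 and 3.3 then give

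$$\mathbb EP_j=O\big(j\,(n+k)/2^{j/8}\big).$$

Each probe at level $j$ takes $O(j)$ time. A call descends through a trapezoid of $T_j$ at most once, and only if it probed level $j$. To bound the cost of descents, call $\Delta\in T_j$ *light* if $w(\Delta)\le4^j$, and *heavy* otherwise.

**Probes and light descents.** Since $c(\Delta)\le w(\Delta)$, a descent through a light trapezoid takes $O(j)$ time. The expected cost of all probes and light descents is thus

$$O\Big(\sum_{j=1}^t j\,\mathbb EP_j\Big)=O\Big((n+k)\sum_{j\ge1}\frac{j^2}{2^{j/8}}\Big)=O(n+k).$$

**Heavy descents.** Suppose the call for $e$ descends through $\Delta\in T_j$. Then $e\notin R_j$ and $\Delta=\Delta_j(e)$, so $e$ meets the interior of $\Delta$. Each edge is located at most once, so over all phases there are at most $w(\Delta)$ such calls. If $\Delta$ is heavy, each of them spends $O(w(\Delta))$ time on this descent. The total cost at level $j$ is therefore of order

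$$\sum_{\Delta\in T_j\text{ heavy}}w(\Delta)^2\le\frac1{16^j}\sum_{\Delta\in T_j}w(\Delta)^4=\sum_{\Delta\in T_j}\big(w(\Delta)/2^j\big)^4.$$

By (1), its expectation is $O(m_j)$. Finally, $\sum_jm_j=O(n+k)$. ∎

### 5.2 Vertical decomposition

**Theorem 1.1 (restated).** *The vertical decomposition of a geometric graph with $n$ edges, $k$ crossings, and $h$ connected components can be computed by a Las Vegas algorithm in $O(n+k+h\log h)$ expected time.*

*Proof.* We describe the whole algorithm and then add up its costs.

**Initialization.** Compute the tours and draw the samples. In one pass over the tours, distribute the edges into the lists $D_0,\dots,D_{t-1}$ and $R_t$. Each list is then grouped by component and sorted in tour order. This takes $O(n)$ expected time.

Build $T_t$ by brute force, in time polynomial in $1+|R_t|$, which is $O(1)$ in expectation. Preprocess its single region, and probe it with $q(a_C)$ for every component $C$. This fills level $t$ of the anchor table in $O(ht)$ time.

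**Phase $i$.** For $i=t-1,\dots,0$, do the following.

1. Find $\Delta_{i+1}(e)$ for all $e\in D_i$, as in Section 5.1.
2. Build $T_i$ and the descents from $T_{i+1}$ to $T_i$, by Lemma 4.1.
3. If $i\ge1$, build the regions of level $i$, by Lemma 3.2.
4. For every component $C$, descend through $\Delta_{i+1}(a_C)$ and store $\Delta_i(a_C)$ in the anchor table.

These steps provide everything that the next phase requires. For every outcome of the sampling, the last phase produces $T_0=\mathrm{VD}(E)$.

**Running time.** We sum the expected cost of each step over all phases.

- Step 1 costs $O(n+k)$, by Lemma 5.2.
- Step 2 costs $O(\sum_jm_j)=O(n+k)$, by Lemma 4.1 and (2).
- Step 3 costs $O(\sum_j j\,2^{j/2}m_j)=O\big((n+k)\sum_j j\,2^{-j/2}\big)=O(n+k)$.
- Step 4 costs $O(ht)$. The anchors do not depend on the samples, so by (3) each descent takes $O(1)$ expected time.

The total is $O(n+k+h\log n)$. Since $h\log_2(n/h)\le n$, this is $O(n+k+h\log h)$. ∎

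### 5.3 Crossings, triangulations, and overlays

*Proof of Corollary 1.2.* Suppose $s'$ crosses $s$ at $z$. Immediately to one side of $z$, the edge $s'$ lies directly above $s$. So $z$ is a corner of a trapezoid with floor $s$ and ceiling $s'$. Scanning the trapezoids with floor $s$ therefore lists the crossings on $s$ from left to right. All scans together take $O(n+k)$ time. Now apply Theorem 1.1 with $h=1$. ∎

*Proof of Corollary 1.3.* We use the standard linear-time conversion of a vertical decomposition into a triangulation [FM84, CI84]. Every trapezoid has one node on its left side and one on its right side, where a corner of $B$ stands in for the node on a vertical side of $B$. Join these two points unless they are already joined, and erase the walls. The resulting faces are $x$-monotone polygons, and each is triangulated in time linear in its size. ∎

*Proof of Corollary 1.4.* Apply Theorem 1.1 to the disjoint union of the $h$ graphs. The sorted crossings give the vertices and edges of the overlay. Its faces are the classes of trapezoids connected across walls, and a graph search finds them in $O(n+k)$ time. ∎

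## 6 Open questions

Three questions remain.

1. **A deterministic algorithm.** Can $O(n+k)$ time be achieved without randomness? Our algorithm obtains a good sample at every level without reading the unsampled edges. The usual deterministic constructions of cuttings read all edges at every level.

2. **Avoiding separators.** Apart from Theorem 2.2, the algorithm uses only lists, binary search, and brute force. Can the regions be formed by a simple rule specific to trapezoids? This might give a practical linear-time triangulation algorithm.

3. **Working space.** We store the whole hierarchy. For arbitrary segments, the crossings can be reported in optimal time using only $O(n)$ space [CS89]. Can the crossings of a polygonal chain be reported in $O(n+k)$ expected time and $O(n)$ space?

## Appendix A: Proof of the sampling lemma

*Proof of Lemma 2.1.* Let $R^{(p)}$ denote a $p$-sample of $S$. Only finitely many trapezoids occur in the decompositions of subsets of $S$. Fix one such trapezoid $\Delta$. Let $K$ be the set of edges of $S$ that meet its interior, and let $w=|K|$. Define

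$$\alpha_p=\Pr\big[\Delta\in\mathrm{VD}(R^{(p)}\setminus K)\big].$$

We have $\Delta\in\mathrm{VD}(R^{(p)})$ if and only if $R^{(p)}\cap K=\varnothing$ and $\Delta\in\mathrm{VD}(R^{(p)}\setminus K)$. These two events are independent, so

$$\Pr\big[\Delta\in\mathrm{VD}(R^{(p)})\big]=\alpha_p(1-p)^w.$$

A $(p/2)$-sample can be drawn as a $\frac12$-sample of a $p$-sample. The set $D$ from (V4) survives this halving with probability at least $1/16$. Hence $\alpha_p\le16\,\alpha_{p/2}$.

Also, $1-p\le(1-p/2)^2\le(1-p/2)\,e^{-p/2}$. Let $\gamma=\max_{x\ge0}(1+x)^4e^{-x/2}$, which is a finite constant. Combining these bounds gives

$$(1+pw)^4\,\Pr\big[\Delta\in\mathrm{VD}(R^{(p)})\big]\le16\gamma\,\alpha_{p/2}(1-p/2)^w=16\gamma\,\Pr\big[\Delta\in\mathrm{VD}(R^{(p/2)})\big].$$

Sum this inequality over all $\Delta$. The right side becomes $16\gamma\,\mathbb E|\mathrm{VD}(R^{(p/2)})|$, which is $O(1+p|S|+p^2k(S))$ by (V1). This proves the first statement.

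For the second statement, sum only over the trapezoids that contain $q$. Every decomposition has exactly one such trapezoid, so the right side becomes $16\gamma$. ∎
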